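# The term of order $1/p$ in the metastability threshold of an anisotropic bootstrap percolation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider bootstrap percolation on $\mathbb Z^2$ with threshold three, where each site has four horizontal and two vertical neighbors. Let $T$ be the time at which the origin becomes occupied when the initial density is $p$. Duminil-Copin and van Enter found the leading term of $\log T$. With Hulshof they found the second term of the threshold, and left open the order of the next one. We show that it is $1/p$, compute its coefficient, and bound the remainder by $p^{-24/25}$.

## 1. Introduction

### 1.1. Statement of the theorem

Bootstrap percolation [5] is one of the simplest dynamics driven by nucleation: at low density nothing happens on large scales until a rare droplet invades the lattice. For the two-neighbor model on $\mathbb Z^2$, Aizenman and Lebowitz [1] found the scale of the transition and Holroyd [16] found the sharp constant. The second term was then studied in [11, 12, 14, 15]. Sharp thresholds are also known for a class of isotropic rules [8] and for the Duarte model [3], and the scale is known for all critical two-dimensional rules [4].

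This article concerns the anisotropic model of Gravner and Griffeath [10]. The neighborhood of a site $v\in\mathbb Z^2$ is $v+\mathcal N$, where
$$\mathcal N=\{(\pm1,0),(\pm2,0),(0,\pm1)\}.$$
Initially the sites are occupied independently with probability $p$. At each step, every site with at least three occupied neighbors becomes occupied, and no site is ever vacated. Let $T$ be the first time at which the origin is occupied, and write $\ell=\log(1/p)$.

Van Enter and Hulshof [9] identified the scale $\ell^2/p$. Duminil-Copin and van Enter [6] proved that $p\ell^{-2}\log T\to1/12$ in probability. The sharpest earlier result that we know of is due to Duminil-Copin, van Enter and Hulshof [7]. They showed that a rectangle of critical size is internally filled with probability
$$\exp\Big[-\frac{\ell^2}{6p}+\Big(\frac13\log\frac8{3e}+o(1)\Big)\frac\ell p\Big].$$
They left open whether the exponent contains a term of order $p^{-1}\log\ell$, and whether there is a well-defined coefficient of $1/p$. We answer both questions.

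The answer involves two functions. The first governs horizontal growth and already appears in [6, 17]. It is the function $g:(0,\infty)\to(0,\infty)$ given in terms of a parameter $\rho>0$ by
$$t=\log\Big(1+\frac1{\rho+\rho^2+\rho^3}\Big),\qquad g(t)=\log\Big(1+\frac{\rho^3}{1+\rho+\rho^2}\Big).\tag{1.1}$$
For $u>0$, put $g^*(u)=\min_{t>0}\,(g(t)+ut)$. The second governs vertical growth at width $s/p$:
$$\lambda(s)=2+4s+\sqrt{(2+4s)^2+10s}.$$
With $\kappa=\lambda'/\lambda$, define
$$\gamma=\frac{\pi^2}{18}-\frac{\log4}{3}\log\frac{3e}4+\int_0^\infty\Big[g^*(\kappa(s))-\frac{\kappa(s)}3\log\frac{3e\lambda(s)}8\Big]ds\tag{1.2}$$
and
$$\Gamma(p)=\frac1p\Big(\frac{\ell^2}6-\frac\ell3\log\frac8{3e}+\gamma\Big).$$
The integral converges absolutely. Numerical quadrature, which plays no role in the proofs, gives $\gamma\approx-0.535$.

**Theorem 1.1.** *As $p\to0$,*
$$\mathbb P_p\Big(\Big|\log T-\frac1{12p}\Big(\log\frac1p\Big)^2+\frac{\log(8/(3e))}{6p}\log\frac1p-\frac\gamma{2p}\Big|\le p^{-24/25}\Big)\longrightarrow1.$$

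Let $p_c(L)$ be the density at which $[1,L]^2$ is internally filled with probability $1/2$.

**Corollary 1.2.** *For large $L$, let $p^*$ be the small solution of $\Gamma(p^*)=2\log L$. Then $|p_c(L)/p^*-1|\le(\log L)^{-1/25}$. In particular, with $D=\log(9e/2)-2\log\log\log L$,*
$$p_c(L)=\frac{(\log\log L+D)^2-4D+6\gamma-\log^2(3e/8)+o(1)}{12\log L}.$$

The main theorem of [7] gives this numerator up to $o(\log\log L)$.

### 1.2. Outline of the proof

As in [6, 7], the droplet follows a trajectory along which its height is roughly logarithmic in its width. To reach order $1/p$ we need the exact cost of a row at all widths. It was observed in [6] that a droplet much narrower than $1/p$ climbs along one connected set of sites, while a much wider one uses a separate pair of sites for each row. The eight relevant pairs were identified in [7], where paths of sites are also used to bound vertical growth. At width $s/p$ the two mechanisms compete. We show that only one family of configurations, which we call ladders, contributes. Counting ladders gives $\lambda$ and the upper bound on $T$.

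The lower bound has two new ingredients. First, we decompose every other way of gaining rows into a few paths and a few leftover sites, and show that the leftover sites make it negligible.

Second, we must control the corner region between two nested rectangles. A path that gains rows there might also supply the sites needed to gain columns, and such double use would change the coefficient of $1/p$. We prove that a path can be used twice only on a stretch where it keeps reversing its steps. These stretches have too little entropy to matter.

To assemble the estimates we use the merging procedure of [1] and the decomposition behind Holroyd's hierarchies [16]. As in [6], only increments of height are controlled. We do not enumerate hierarchies, which is also avoided in [15] by a different method. Instead we run an induction with an explicit potential.

### 1.3. Notations

The initial set is $K$ and its law is $\mathbb P_p$. The set of sites eventually occupied starting from $Z$ is $\langle Z\rangle$. A set $Z$ is *stable* if $\langle Z\rangle=Z$, and *internally filled* if $Z\subset\langle K\cap Z\rangle$. We write $[Z]$ for the smallest rectangle containing a finite set $Z$, and $x(Z)$, $y(Z)$ for its numbers of columns and rows.

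Rectangles are stable, so $\langle Z\rangle\subset[Z]$. The complement of a row is stable, and so is the complement of three consecutive columns. Among any three neighbors of a site, at least one is horizontal.

Two sites form a *flat pair* if they lie in the same row at distance at most $4$. They form a *diagonal pair* if they lie in adjacent rows and their columns differ by $1$ or $2$. A *pair* is either of these. An *up-pair at row $n$* is a flat pair in row $n$ or a diagonal pair joining rows $n$ and $n+1$. A *down-pair at row $n$* is defined with $n-1$ in place of $n+1$.

Throughout, $p$ is sufficiently small, and $C,c$ are positive absolute constants that may change from line to line. We set
$$q=-\log(1-p),\qquad k=\lfloor p^{-1/20}\rfloor,\qquad\eta=\ell^2/k.$$

We record some properties of $g$. Put $\rho=e^r$ and $G(r)=\frac r2+\log\frac{\sinh2r}{\sinh(3r/2)}$, so that $g=G(r)$ and $t=G(r)-r$. For $r\ne0$,
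$$G''(r)=\Big(\frac{3/2}{\sinh(3r/2)}\Big)^2-\Big(\frac2{\sinh2r}\Big)^2>0,$$
and $G'$ increases from $0$ to $1$. Hence $-g'=G'/(1-G')$ is a decreasing bijection of $(0,\infty)$. Its inverse $\tau(u)$ is the minimizer in the definition of $g^*(u)$.

As $t\to\infty$, both $g(t)$ and $-g'(t)/3$ equal $e^{-3t}(1+O(e^{-t}))$. Thus $|g'|\le Cg$ on $[\tau(3),\infty)$, $g^*(0+)=0$, and
$$(g^*)'(u)=\tau(u)=\tfrac13\log(3/u)+O(u^{1/3})\qquad(0<u\le3).\tag{1.3}$$
Taking $\rho=2$ shows that $g^*(21/8)\le\log\frac{15}7+\frac{21}8\log\frac{15}{14}<1$. So, with $\bar g=\min(g,1)$ and $\bar g(0)=1$,
$$g^*(u)\le\bar g(t)+ut\qquad(t\ge0,\ 0<u\le21/8).\tag{1.4}$$

The function $\lambda$ satisfies $\lambda^2=(4+8s)\lambda+10s$, which gives
$$8s+4\le\lambda\le8s+6,\qquad\lambda'=\frac8{1-105(4\lambda+5)^{-2}}.\tag{1.5}$$
In particular $\kappa$ decreases from $21/8$ to $0$. Finally, put
$$\mu(s)=1-e^{-p\lambda(s)},\qquad f=-\log\mu,\qquad\kappa_p=-f'=\kappa\,\frac{p\lambda}{e^{p\lambda}-1}=p\lambda'\,\frac{1-\mu}\mu.$$
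The function $\kappa_p$ decreases strictly to $0$, and $\kappa_p\le\kappa$.

### 1.4. Probabilistic tools

The FKG inequality states that increasing events are positively correlated, as are decreasing events. The BK inequality states that increasing events depending on finitely many sites occur on disjoint sets of sites with probability at most the product of their probabilities. Both can be found in [13].

We also use Janson's inequality [2]. For finite sets $W_1,\dots,W_n$,
$$\mathbb P_p(\text{no }W_i\subset K)\le\exp\Big(-\sum_ip^{|W_i|}+\sum_{i<j:\,W_i\cap W_j\ne\varnothing}p^{|W_i\cup W_j|}\Big).$$

## 2. Upper bound of Theorem 1.1

Following [6], call a rectangle *horizontally traversable* if any three consecutive columns of it contain a site of $K$. The first lemma is standard.

**Lemma 2.1.** *A rectangle with $n$ columns and $y\ge1$ rows is horizontally traversable with probability between $e^{-ng(qy)}$ and $e^{-(n-2)\bar g(qy)}$. The upper bound also holds for $y=0$.*

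*Proof.* Let $v_n$ be the probability and let $w=e^{-qy}$. Then $v_0=v_1=v_2=1$, and for $n\ge3$,
$$v_n=(1-w)(v_{n-1}+wv_{n-2}+w^2v_{n-3}).$$
Let $\beta=e^{-g(qy)}$. By (1.1), $w=\rho\beta$ and $\beta=(1-w)(1+\rho+\rho^2)$, so $\beta^n$ solves the same recursion. Induction gives $\beta^n\le v_n\le\min(1,\beta^{n-2})$. If $y=0$, then $v_n=0$ for $n\ge3$. ∎

An upward *ladder over* the rows $n,\dots,n+r-1$ is a set of $r+1$ sites of one of two kinds.

- It has one site in each of the rows $n,\dots,n+r$, and consecutive sites form diagonal pairs.
- It has one site in each of the rows $n,\dots,n+r-2$, consecutive sites forming diagonal pairs, and a flat pair in row $n+r-1$. If $r\ge2$, the site in row $n+r-2$ forms a diagonal pair with at least one site of the flat pair.

A ladder over an interval of rows contains a ladder over each subinterval. In particular it contains an up-pair at each of these rows. Downward ladders are defined by reflection.

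Each site belongs to $8$ flat pairs, and any two of the four sites diagonally above a given site form a flat pair. So $4\cdot8-\binom42=26$ flat pairs meet these four sites. The number of ladders over $r$ given rows, up to horizontal translation, is therefore
$$c_1=8,\qquad c_r=4^r+26\cdot4^{r-2}=42\cdot4^{r-2}\quad(r\ge2).$$
Let $U_h(s)=\sum\prod_i(sc_{r_i})$, where the sum is over all compositions $h=r_1+\dots+r_j$. Then
$$\sum_{h\ge0}U_hz^h=\Big(1-s\,\frac{8z+10z^2}{1-4z}\Big)^{-1}=\frac{1-4z}{1-(4+8s)z-10sz^2}.$$
Thus $U_0=1$, $U_1=8s$, and $U_h$ obeys the same second-order recursion as $\lambda^h$. Consequently
$$\frac{8s}{\lambda(s)}\,\lambda(s)^h\le U_h(s)\le\lambda(s)^h.\tag{2.1}$$

**Lemma 2.2.** *Let $x\ge1/(pk)$. With probability at least $p\,\mu(px)^k$, the set $K\cap([1,x]\times[1,k+1])$ contains an up-pair at each of the rows $1,\dots,k$.*

*Proof.* Put $s=px$, and first suppose that $s\ge p^{-1/2}$. There are at least $8(x-4)$ possible up-pairs at a given row, and each meets a bounded number of others. By Janson's inequality and (1.5), none lies in $K$ with probability at most
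$$\exp[-8(x-4)p^2+Cxp^3]\le\exp[-(1-Cp^{1/2})p\lambda(s)].$$
By concavity of $1-e^{-u}$, the row has an up-pair with probability at least $(1-Cp^{1/2})\mu(s)$. The FKG inequality finishes this case.

Now suppose that $s<p^{-1/2}$. Partition $[1,k]$ into intervals and choose a ladder over each, within the columns $[1,x]$, so that the column ranges of different ladders are at distance at least $5$. Whatever the earlier choices, each shape has at least $x-Ck^2$ allowed positions. The union $W$ of the ladders determines all the choices, so
$$\sum_Wp^{|W|}\ge(1-Ck^2/x)^k\,p^kU_k(s)\ge\frac ck\,(p\lambda(s))^k.$$
Let $E_W$ be the event that $W$ is exactly the set of sites belonging to a pair of $K\cap([1,x]\times[1,k+1])$. These events are disjoint. Given $W\subset K$, the expected number of such pairs not contained in $W$ is at most $Ckp+Ckxp^2\le1/2$. Hence $\mathbb P_p(E_W)\ge p^{|W|}/2$. Since $p\lambda\ge\mu$, the lemma follows. ∎

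The cost of the optimal trajectory is the following integral.

**Lemma 2.3.** *We have $\int_0^\infty g^*(\kappa_p(s))\,ds=p\Gamma(p)+O(p^{1/3})$.*

*Proof.* Set
$$\chi(s,u)=g^*(u)-\frac u3\log\frac{3e}u+\frac u3\log\frac8{\lambda'(s)}.$$
The integrand in (1.2) is $\chi(s,\kappa(s))$. By (1.3) and (1.5), $|\partial_u\chi|\le C\lambda(s)^{-1/3}$ for $0<u\le\kappa(s)$. As $\chi(s,0+)=0$ and $\kappa\le C/\lambda$, the integral in (1.2) converges absolutely. Moreover, $0\le\kappa-\kappa_p\le\kappa\min(1,p\lambda)$, so
$$\int_0^\infty|\chi(s,\kappa)-\chi(s,\kappa_p)|\,ds\le C\int_0^\infty\lambda^{-4/3}\min(1,p\lambda)\,ds\le Cp^{1/3}.$$
Next,
$$g^*(\kappa_p)-\chi(s,\kappa_p)=\frac{\kappa_p}3\log\frac{3e\mu}{8p(1-\mu)}.$$
Since $\kappa_p\,ds=d\mu/\mu$ and $\mu(0)=4p(1+O(p))$, the integral of this expression is
$$\frac13\Big[\log\frac{3e}{8p}\log\frac1{4p}-\frac12\log^2\frac1{4p}+\frac{\pi^2}6\Big]+O(p\ell).$$
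Expanding the bracket gives the result. ∎

**Proposition 2.4.** *Let $M=\lceil p^{-5}\rceil$. Then*
$$\mathbb P_p\big([1,M]^2\text{ is internally filled}\big)\ge\exp\big[-\Gamma(p)-C\eta/p\big].$$

*Proof.* Put $s_0=1/k$ and $\tau_p=\tau\circ\kappa_p$. The function $\tau_p$ is continuous and increases strictly to infinity. Let $\sigma(t)=s_0$ for $t\le\tau_p(s_0)$, and $\sigma(t)=\tau_p^{-1}(t)$ for larger $t$. For $0\le i\le N:=\lceil7\ell/(pk)\rceil$, set
$$y_i=1+ik,\qquad x_i=\lceil\sigma(py_i)/p\rceil.$$
We have $\kappa_p(\sigma(py_N))=-g'(py_N)\ge cp^{21}$ and $\kappa_p(s)\le Cp/(e^{8ps}-1)$, so $x_N\le C\ell/p^2$. Consider the following increasing events, where $0\le i<N$:

- $E$: the segment $[1,x_0]\times\{1\}$ lies in $K$;
- $H_i$: the rectangle $[x_i+1,x_{i+1}+2]\times[1,y_i]$ is horizontally traversable;
- $V_i$: within the columns $[1,x_{i+1}]$, $K$ has an up-pair at each of the rows $y_i+1,\dots,y_{i+1}$;
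- $F$: each column of $[1,M]\times[1,y_N]$ meets $K$, and each row of $[1,M]^2$ contains two adjacent sites of $K$.

A full rectangle of width at least $2$ grows sideways up to any occupied site in one of its rows within distance $3$. It gains the row above whenever there is an up-pair at that row within its columns. So these events together imply that $[1,M]^2$ is internally filled.

Clearly $\mathbb P_p(F)\to1$ and $-\log\mathbb P_p(E)\le C\ell/(pk)$. If $x_{i+1}=x_i$, then $H_i$ always occurs. Otherwise $py_{i+1}>\tau(21/8)$, so $py_i\ge\tau(3)$. Lemma 2.1 and the bound $|g'|\le Cg$ then give
$$-\log\mathbb P_p(H_i)\le C+\frac{1+Cpk}p\int_{py_i}^{py_{i+1}}g(t)\,d\sigma(t).$$
Since $f$ is decreasing, Lemma 2.2 gives
$$-\log\mathbb P_p(V_i)\le\ell+\frac1p\int_{py_i}^{py_{i+1}}f(\sigma(t))\,dt.$$
Writing $f(s)=\int_s^\infty\kappa_p$ and using Fubini's theorem, we find
$$\int_0^\infty g\,d\sigma+\int_0^\infty f(\sigma(t))\,dt=\int_{s_0}^\infty\big[g(\tau_p)+\kappa_p\tau_p\big]ds=\int_{s_0}^\infty g^*(\kappa_p)\,ds.$$
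We conclude by the FKG inequality, Lemma 2.3 and the bound $N\ell\le C\eta/p$. ∎

*Proof of the upper bound in Theorem 1.1.* Let $Q$ be a square of side $L$ containing the origin, where
$$\tfrac12\Gamma(p)+\tfrac12p^{-24/25}\le\log L\le p^{-2}.\tag{2.2}$$
It contains $\lfloor L/M\rfloor^2$ disjoint squares of side $M$. By Proposition 2.4, one of them is internally filled with probability tending to $1$, and it then fills within $M^2$ steps.

With probability at least $1-2L^2(1-p^2)^{\lfloor M/2\rfloor}\to1$, every horizontal or vertical segment of $M$ sites in $Q$ contains two adjacent sites of $K$. On this event, a full square of side $M$ fills any of its unit translates in $Q$ within $M$ steps.

So under (2.2), with probability tending to $1$, $Q$ is internally filled and $T\le M^2+2LM$. Taking the smallest allowed $L$ gives $\log T\le\frac12\Gamma(p)+p^{-24/25}$. ∎

## 3. Lower bound of Theorem 1.1

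### 3.1. Crossed rectangles

A *strip* is a rectangle $S$ with $x\le\ell/p^2$ columns and at most $4k$ rows. Fix a row $n_0$ of $S$, called the *pivot*. The rows of $S$ other than $n_0$ and $n_0+1$ are *required*. A set $B\subset S$ *serves* a required row $n$ if

- $n<n_0$ and $\langle B\rangle$ contains an up-pair at $n$, or
- $n>n_0+1$ and $\langle B\rangle$ contains a down-pair at $n$.

We say that $B$ *crosses* $S$ if, for some pivot, it serves every required row.

Suppose that $B$ serves all rows of a set $I$. The *excess* of $(B,I)$ is $d=|B|-|I|$. A row is *plain* if it belongs to $I$ and contains exactly one site of $B$. A *strand* consists of the sites of $B$ in a maximal interval of plain rows. The remaining sites of $B$ are *loose*.

**Lemma 3.1.** *In this setting:*

1. *Consecutive sites of a strand form diagonal pairs.*
2. *There are at most $d$ strands, and between $d$ and $2d$ loose sites. In particular $d\ge1$ unless $B$ is empty.*
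3. *If $d=1$ and $I\neq\varnothing$, then $I$ is an interval and $B$ is a ladder over $I$. It is upward if $I$ lies below the pivot, and downward otherwise.*

*Proof.* We argue below the pivot, the other side being symmetric. We start with an observation.

(∗) If $B$ serves $n$, and rows $n$ and $n+1$ each contain at most one site of $B$, then $B$ contains a diagonal pair joining them.

Indeed, if the dynamics adds no site to these rows, the up-pair at $n$ is such a pair. Otherwise, a first site added to them needs both its vertical neighbors and a horizontal one, and two of these form such a pair. Part 1 follows from (∗).

Every row of $I$ meets $\langle B\rangle$, and hence meets $B$. A non-plain row with $j\ge1$ sites contributes $j$ to $d$ if it is not in $I$, and $j-1\ge1$ if it is. So there are between $d$ and $2d$ loose sites, lying in at most $d$ rows. By (∗), the row just above a strand below the pivot contains a loose site. The same holds for the row just below a strand above the pivot. Since $n_0,n_0+1\notin I$, different strands give different rows. This proves part 2.

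If $d=1$, all loose sites lie in one row $n$, and there is at most one strand, which ends in row $n-1$. If $n\notin I$, then row $n$ contains one site, and (∗) shows that $B$ is a ladder of the first kind.

If $n\in I$, then row $n$ contains two sites and row $n+1$ stays empty. A first site added to row $n$ needs both of them as neighbors. So, whether or not a site is added, they form a flat pair. Suppose there is a strand, and its top site forms a diagonal pair with neither of them. Then no site of rows $n-1$ and $n$ can be the first to be added, so row $n-1$ is not served. This is a contradiction, and $B$ is a ladder of the second kind. ∎

A strand is thus a walk with horizontal steps in $\{\pm1,\pm2\}$. The *layout* of $(B,I)$ records the lowest site and the length of each strand, and each loose site together with whether its row is in $I$. The layout and the steps determine $(B,I)$, and there are at most $|I|$ steps.

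Suppose that $d\ge1$ and that $B$ lies in a prescribed set of at most $wd$ columns, where $w\ge1$. A layout is then a set of between $d$ and $3d$ items out of at most $Ck^2wd$. So the number of layouts is at most
$$\sum_{j=d}^{3d}\frac{(Ck^2wd)^j}{j!}\le(Ck^2w)^{3d}.\tag{3.1}$$

A *block* is a nonempty set whose successive occupied columns are at distance at most $4$. Any $Y\subset S$ splits into maximal blocks, whose column ranges are at distance at least $5$. No neighborhood and no pair meets the closures of two of them. Hence $\langle Y\rangle$ is the union of these closures, and $Y$ serves a row exactly when one of its maximal blocks does.

**Lemma 3.2.** *For any strip $S$ of width $x$, any pivot and any set $I$ of required rows,*
$$\mathbb P_p(K\cap S\text{ serves every row of }I)\le C\mu(px)^{|I|}.$$

*Proof.* Write $s=px$ and $\mu=\mu(s)$. For a set $J$ of required rows, let $\mathcal L(J)$ be the event that $J$ can be partitioned into intervals carrying disjoint ladders in $K\cap S$, upward below the pivot and downward above it.

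**Claim.** $\mathbb P_p(\mathcal L(J))\le C\mu^{|J|}$.

Let $\pi_r$ be the probability that $K$ contains an upward ladder over $r$ given rows within the columns of $S$. Then $\pi_r\le sc_rp^r$. By the BK inequality, $\mathbb P_p(\mathcal L(J))$ is at most the sum of $\prod_i\pi_{r_i}$ over all partitions of $J$ into intervals, the $r_i$ being their lengths.

If $s\le p^{-1/2}$, we apply (2.1) to each maximal interval of $J$. The sum is at most $(p\lambda)^{|J|}\le(1+Cp^{1/2})^{|J|}\mu^{|J|}$.

If $s>p^{-1/2}$, the FKG inequality gives $\pi_1\le1-(1-p^2)^{8x}\le\mu$, using $\lambda\ge8s+4$ and $s\le\ell/p$. Since $\mu\ge c\min(1,ps)$,
$$\sum_{r\ge2}\pi_r\mu^{-r}\le Csp^2\mu^{-2}\le Cp^{1/2}.$$
So the sum is again at most $(1+Cp^{1/2})^{|J|}\mu^{|J|}$. As $|J|\le4k$, the claim follows.

For a block $B$, let $I(B)$ be the set of all rows it serves. Call $B$ *wasteful* if $I(B)\ne\varnothing$ and $(B,I(B))$ has excess $d\ge2$. Such a block spans at most $4|B|\le20kd$ columns. Fixing its leftmost column and using (3.1), we get
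$$\Sigma:=\sum_{B\text{ wasteful}}p^{|B|}\mu^{-|I(B)|}\le x\sum_{r=1}^{4k}\sum_{d\ge2}(Ck^9p)^d\Big(\frac{4p}\mu\Big)^r.$$
Now $4p/\mu\le1+4p$, so $(4p/\mu)^r\le8p/\mu$ in this sum. Also $p^2x/\mu\le C\ell$. Therefore
$$\Sigma\le Ck^{19}p^3x/\mu\le Ck^{19}p\ell\le1.$$

Suppose that $K\cap S$ serves every row of $I$. Let $\mathcal B$ be the family of its wasteful maximal blocks, and let $J=I\setminus\bigcup_{B\in\mathcal B}I(B)$. By Lemma 3.1, each row of $J$ is served by a maximal block $B$ which is a ladder over $I(B)$.

Below the pivot, cover $J$ greedily from the bottom. At the lowest uncovered row, take such a block, and keep a subladder running from that row until $I(B)$ or the current maximal interval of $J$ ends. A block is reused only in different maximal intervals of $J$, so the subladders are disjoint. Proceed symmetrically above the pivot.

Thus $\mathcal L(J)$ occurs disjointly from the event that the blocks of $\mathcal B$ lie in $K$. Summing over $\mathcal B$, the probability in the lemma is at most
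$$C\mu^{|I|}\sum_{\mathcal B}\prod_{B\in\mathcal B}p^{|B|}\mu^{-|I(B)|}\le Ce^\Sigma\mu^{|I|}.\qquad∎$$

### 3.2. Droplets and the corner region

We define *droplets* recursively. A single site is a droplet. Let $Z_1,\dots,Z_j$ be disjoint droplets, with $j\in\{2,3\}$. Suppose that some neighborhood $v+\mathcal N$ meets every $\langle Z_i\rangle$ and contains at least three sites of their union. Then $Z=\bigcup_iZ_i$ is a droplet, and the $Z_i$ are its *children*. We fix one such decomposition for each droplet with more than one site.

**Lemma 3.3.** *If $K'$ is finite and $u\in\langle K'\rangle$, then $u\in\langle Z\rangle$ for some droplet $Z\subset K'$. Every droplet $Z$ has the following properties.*

1. *Any three consecutive columns of $[Z]$ meet $Z$.*
2. *Any two consecutive rows of $[Z]$ are joined by a diagonal pair of $\langle Z\rangle$, and one of them contains a site with at least three neighbors in $\langle Z\rangle$.*
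3. *If $Z$ has children $Z_i$, then $x(Z)\le4+\sum_ix(Z_i)$ and $y(Z)\le\sum_iy(Z_i)$.*
4. *If a strip $S$ consists of consecutive rows of $[Z]$, then $Z\cap S$ crosses $S$.*

*Proof.* Start from the partition of $K'$ into single sites. If the union of the closures of the parts is not stable, some site outside it has three neighbors in it. These lie in two or three of the closures, and we merge the corresponding parts. When this procedure stops, the union is $\langle K'\rangle$. This proves the first statement.

By induction, $\langle Z\rangle$ is connected for the neighbor relation. Three consecutive columns missing $Z$ would also miss $\langle Z\rangle$. This gives property 1.

For property 2, by induction we need only consider rows $n,n+1$ such that each child lies entirely in the rows $\le n$ or entirely in the rows $\ge n+1$. Both kinds occur. By symmetry, assume that the site $v$ of the definition lies in a row $\le n$. The closure of an upper child meets $v+\mathcal N$, so $v$ lies in row $n$ and $v+(0,1)\in\langle Z\rangle$. This last site forms a diagonal pair with a horizontal neighbor of $v$ in $\langle Z\rangle$, and $v$ has three neighbors in $\langle Z\rangle$.

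By property 2, every row of $[Z]$ meets $Z$. By property 1, the columns of $[Z]$ outside all the $[Z_i]$ form at most two intervals, each of length at most $2$. This gives property 3.

For property 4, let $Y=Z\cap S$. Let $n_0$ be the lowest row of $S$ at which $\langle Y\rangle$ has no up-pair, or the top row if there is none. Suppose that $\langle Y\rangle$ has no down-pair at some row $n_1>n_0$ of $S$. Let $X$ be the union of $\langle Y\rangle$, all rows below $n_0$ and all rows above $n_1$.

A site of row $n_0$ with three neighbors in $X$ would yield an up-pair of $\langle Y\rangle$ at $n_0$, and similarly for row $n_1$. A site strictly between these rows has all its neighbors from $X$ in $\langle Y\rangle$. So $X$ is stable, and it contains $\langle Z\rangle$. But $X$ has no diagonal pair joining $n_0$ and $n_0+1$, which contradicts property 2. ∎

For rectangles $R'\subset R$, let $A(R',R)$ be the event that some droplet $Z\subset K\cup R'$ has $[Z]=R$. It depends only on $K\cap(R\setminus R')$. We allow $R'=\varnothing$, with dimensions $(0,0)$. Write $(x',y')$ and $(x,y)$ for the dimensions, and put $a=x-x'$ and $b=y-y'$. In the rest of this subsection we assume that $x\le\ell/p^2$ and $b\le4k$.

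The $b$ rows of $R$ that miss $R'$ form at most two strips. The $a$ columns of $R$ that miss $R'$ are the *side columns*, and they form at most two intervals. The *corner region* is the intersection of the strips with the side columns.

Let $Z$ be a droplet with $[Z]=R$. For each of the strips $S$, choose a pivot for which $Z\cap S$ serves all required rows. Let $B_S$ be the union of the maximal blocks of $Z\cap S$ having a site in a side column, and let $Y_S=(Z\cap S)\setminus B_S$. Let $I_S$ be the set of required rows not served by $Y_S$. Then $B_S$ serves all rows of $I_S$. From now on, strands and loose sites refer to $(B_S,I_S)$.

A site of a strand is *inner* if it is neither its lowest nor its highest site. A *gap* is a set of three consecutive side columns in which all sites of $Z$ are inner sites of strands. Let $V$ be the union of the gaps. If a strand meets $V$, its *core* is the stretch from its lowest to its highest site in $V$.

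A walk is a *zigzag* if each of its steps, except possibly the first and the last, is the opposite of an adjacent step. Every stretch of a zigzag is a zigzag.

**Lemma 3.4.** *Every core is a zigzag.*

*Proof.* Write $(\xi_n,n)$ for the strand site in a plain row $n$. If a core occupies the rows $[n_1,n_2]$, its *band* is the interval of rows $[n_1-1,n_2+1]$. The band lies within the rows of the strand, and different bands are neither overlapping nor adjacent. A row $n$ of a core is a *turn* if $\xi_{n-1}=\xi_{n+1}$.

Define $X\subset\mathbb Z^2$ row by row.

- In a row outside all bands, $X$ consists of all sites whose column is not in $V$.
- In a row $n$ of a band in the strip $S$, $X$ consists of the sites of $\langle Y_S\rangle$, the site $(\xi_n,n)$ and, if $n$ is a turn, the site $(\xi_{n+1},n)$. Sites of the last two types are called *special*.

Then $Z\subset X$. Since $\langle Y_S\rangle$ avoids the side columns, $X$ meets $V$ only in rows of cores.

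Let $v=(z,n)$ have at least three neighbors in $X$. We show that $v\in X$, and that $n$ is a turn if it belongs to a band.

*Case 1: $n$ is in no band.* Suppose that column $z$ is in a gap. The other two columns of the gap contain two horizontal neighbors of $v$ which are not in $X$. The vertical neighbors are not in $X$ either, because $n\pm1$ are not rows of cores. This leaves at most two neighbors, a contradiction. So column $z$ is not in $V$, and $v\in X$.

*Case 2: $n$ is in the band $[n_1-1,n_2+1]$.* The site $v$ has a horizontal neighbor $u\in X$, and at most one of its neighbors lies outside the band. Special sites lie in columns of $B_S$, hence at least $5$ columns away from $\langle Y_S\rangle$. So the neighbors of $v$ that lie in $X$ and in the band are either all special or all in $\langle Y_S\rangle$.

In the latter case, $u$ and a second such neighbor form a pair of $\langle Y_S\rangle$ inside the band. Then $Y_S$ serves a row of the band, contrary to the definition of $I_S$. So they are all special. Note that a special site of row $n\pm1$ lies in column $\xi_{n\pm1}$ or in column $\xi_n$.

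If $n$ is a turn, $v$ has at most two horizontal neighbors in $X$, and so has a vertical one. Rows $n\pm1$ are in the band, so $z\in\{\xi_n,\xi_{n+1}\}$. Thus $v\in X$.

If $n$ is not a turn, then $u=(\xi_n,n)$ is the only horizontal neighbor of $v$ in $X$. So $z\ne\xi_n$ and both vertical neighbors are in $X$. If $n_1\le n\le n_2$, this forces $\xi_{n-1}=z=\xi_{n+1}$, which makes $n$ a turn. If $n=n_1-1$, it forces $z=\xi_{n_1}$, which is a column of $V$, and then $(z,n-1)\notin X$. The case $n=n_2+1$ is symmetric. Each case is a contradiction.

Thus $X$ is stable and contains $\langle Z\rangle$. By property 2 of Lemma 3.3, one of any two consecutive rows of a core is a turn. The step between these rows is then the opposite of the preceding or the following step of the strand. ∎

The *spread* of a walk is the absolute value of the sum of its steps.

**Lemma 3.5.** *The sum of $4^{-(\text{number of steps})}e^{\mathrm{spread}}$ over all zigzags with steps in $\{\pm1,\pm2\}$ is finite.*

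*Proof.* By symmetry, we may replace the spread by the sum of the steps. Cut a zigzag into maximal runs of the form $\delta,-\delta,\delta,\dots$. All runs except the first and the last have length at least $2$. A run sums to $0$ if its length is even, and to $\delta$ if it is odd. With $m=2\cosh1+2\cosh2<11$, the total weight of runs of length at least $2$ is
$$\frac{4\cdot4^{-2}+m\cdot4^{-3}}{1-4^{-2}}=\frac{16+m}{60}<\frac12.$$
So the sum over the number of runs converges. ∎

**Proposition 3.6.** *If $x\le\ell/p^2$ and $b\le4k$, then*
$$\mathbb P_p[A(R',R)]\le p^{-C}\exp\big[-(1-\eta)\,\bar g(qy')\,a-f(px)\,b\big].$$

*Proof.* Write $\theta=\bar g(qy')\le1$ and $\mu=\mu(px)\ge p$. Suppose that we delete from the side columns $j$ intervals of total length at most $w$. At most $j+2$ intervals remain. By Lemma 2.1, the probability that any three consecutive remaining columns contain a site of $K$ in the rows of $R'$ is at most
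$$\exp[-\theta(a-w-2j-4)].\tag{3.2}$$
This event is independent of the configuration in the strips.

*First assume that $a>8k^2$.* Let $E$ be the event that $K\cap S$ crosses $S$ for each strip $S$. By Lemma 3.3, $A(R',R)\subset E$. Summing Lemma 3.2 over the pivots gives $\mathbb P_p(E)\le p^{-C}\mu^b$.

Let $N$ be the number of sites of $K$ in the corner region. Condition on the strips and delete the columns of these sites. By property 1 of Lemma 3.3 and (3.2),
$$\mathbb P_p[A(R',R)]\le e^{4-\theta a}\,\mathbb E_p[\mathbf 1_Ee^{3\theta N}]\le e^{4-\theta a}\Big(e^{3\theta a/k}\,\mathbb P_p(E)+\sum_{j>a/k}e^{3j}\,\mathbb P_p(N=j)\Big).$$
For $j>a/k$ we have $\mathbb P_p(N=j)\le(eabp/j)^j\le(4ek^2p)^j$. The last sum is therefore at most $\sum_{j>8k}p^{j/2}\le p^{4k}\le\mu^b$. Since $3/k\le\eta$, the bound follows.

*Now assume that $a\le8k^2$.* Let $Z$ realize $A(R',R)$. For each strip, record the pivot and $(B_S,I_S)$. On each strand with a core, mark the stretch between a leftmost and a rightmost site of the core. On every other strand, mark a single site. By Lemma 3.4, the marked stretches are zigzags. Let $w_S$ be the sum of their spreads, and let $d_S$ be the excess of $(B_S,I_S)$.

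Delete the columns of the loose sites and of the ends of the strands. Also delete, for each marked stretch, the closed interval of columns between its two ends. By Lemma 3.1, each strip accounts for at most $5d_S$ deleted intervals, of total length at most $w_S+5d_S$.

Consider three consecutive remaining side columns. They do not form a gap. Indeed, every gap contains a site of $Z$, which lies in a core and hence in a deleted column. So they contain a site of $Z$ which is not an inner site of a strand. It is not loose, nor the end of a strand, and so it lies in the rows of $R'$.

Hence, for the recorded data, the following events occur disjointly:

- each $B_S$ lies in $K$;
- each $K\cap S$ serves the required rows of $S$ outside $I_S$, as witnessed by $Y_S$;
- the event bounded in (3.2).

There are at least $b-4$ required rows. By the BK inequality and Lemma 3.2, the probability of this is at most
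$$C\mu^{b-4}e^{-\theta a}\prod_S(e^{15}p)^{d_S}\,(p/\mu)^{|I_S|}\,e^{w_S}.$$

It remains to sum over the data. Fix a strip, its pivot, $|I_S|=r$ and $d_S=d$. If $d=0$, then $B_S$ is empty. If $d\ge1$, then $B_S$ lies within $4|B_S|\le20kd$ columns of the side columns, and hence in a prescribed set of at most $Ck^2d$ columns. By (3.1) there are at most $(Ck^{12})^d$ layouts.

For a strand with $j$ steps, the marked stretch has at most $4k$ possible starting rows. By Lemma 3.5, the sum of $e^{\mathrm{spread}}$ over the steps and the marked stretch is at most $Ck4^j$. There are at most $d$ strands. So the total contribution of one strip, including the choice of pivot, is at most
$$4k\sum_{r=0}^{4k}\sum_{d\ge0}(Ck^{13}p)^d\,(4p/\mu)^r\le Ck^2.$$
This proves the proposition. ∎

### 3.3. Hierarchy of a growth

Define $s_1$ by $f(s_1)=\eta$. Then $e^{-p\lambda(s_1)}=1-e^{-\eta}$, so $s_1\le\ell/p$ and $\kappa_p(s_1)\ge8p\eta$. A rectangle $R$ with dimensions $(x,y)$ is *subcritical* if $px\le s_1$ and $y\le p^{-2}$. For any rectangle, set
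$$\Phi(R)=\big(f(px)-\eta\big)_+\,y+\frac{1-\eta}p\int_0^{px}g^*(\kappa_p(s))\,ds.$$

**Lemma 3.7.** *There is a constant $C_0$ such that the following hold.*

1. *If a droplet $Z$ has children $Z_i$, then $\Phi([Z])\le4+\sum_i\Phi([Z_i])$.*
2. *If $R$ is subcritical, $R'\subset R$ and $b=y(R)-y(R')\le4k$, then*
$$\mathbb P_p[A(R',R)]\le p^{-C_0}e^{-\eta b}\,e^{\Phi(R')-\Phi(R)}.$$
3. *If $R$ is not subcritical, then $\Phi(R)\ge\Gamma(p)-C\eta\ell^2/p$.*

*Proof.* The coefficient of $y$ in $\Phi$ is nonnegative and nonincreasing in $x$. The second term is an increasing concave function of $x$, vanishing at $0$, with slope at most $1$. So part 1 follows from property 3 of Lemma 3.3.

For part 2, use $f'=-\kappa_p$ to write
$$\Phi(R)-\Phi(R')=(f(px)-\eta)\,b+\frac1p\int_{px'}^{px}\big[(1-\eta)g^*(\kappa_p)-py'\kappa_p\big]ds.$$
Apply (1.4) with $t=qy'$. Since $(1-\eta)q\le p$, the integrand is at most $(1-\eta)\bar g(qy')$. Now apply Proposition 3.6.

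For part 3, we first check that
$$\Phi(R)\ge\frac{1-\eta}p\int_0^{s_1}g^*(\kappa_p)\,ds.$$
This is clear if $px>s_1$. Otherwise $y>p^{-2}$, and the first term of $\Phi$ equals $y\int_{px}^{s_1}\kappa_p$. By (1.3), $g^*(\kappa_p)\le C\ell\kappa_p\le py\kappa_p$ on $[0,s_1]$, which gives the inequality. Finally, (1.3) and the substitution $\kappa_p\,ds=d\mu/\mu$ give
$$\int_{s_1}^\infty g^*(\kappa_p)\,ds\le C\int_{e^{-\eta}}^1\log\frac1{p(1-\mu)}\,d\mu\le C\eta\ell.$$
Part 3 now follows from Lemma 2.3. ∎

Call $R$ *spanned* if $R=[Z]$ for some droplet $Z\subset K$. This is an increasing event depending only on $K\cap R$. It implies $A(R',R)$ for every $R'\subset R$.

**Proposition 3.8.** *If $R$ is subcritical, then*
$$\mathbb P_p(R\text{ is spanned})\le\begin{cases}p^{-C_0}\,e^{-\Phi(R)}&\text{always},\\ e^{-\ell^2/2}\,e^{-\Phi(R)}&\text{if }y(R)\ge k.\end{cases}$$

*Proof.* We use induction on $y=y(R)$. Recall that $\eta k=\ell^2$. If $y\le4k$, both bounds follow from part 2 of Lemma 3.7 with $R'=\varnothing$.

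Let $y>4k$, and let $Z\subset K$ be a droplet with $[Z]=R$. Starting from $Z$, pass repeatedly to a tallest child. Let $Z'$ be the last droplet in this sequence with height greater than $y-k$. Let $R_1,\dots,R_j$ be the rectangles of its children, with $R_1$ the tallest. They are subcritical and have height at most $y-k$.

*Case 1: $y(R_1)\ge y-4k$.* Then $R_1$ is spanned and $A(R_1,R)$ occurs. For fixed $R_1$ these events are independent, and the difference of heights lies in $[k,4k]$. By the induction hypothesis and part 2 of Lemma 3.7, their joint probability is at most $p^{-2C_0}e^{-\ell^2}e^{-\Phi(R)}$.

*Case 2: $y(R_1)<y-4k$.* By property 3 of Lemma 3.3, the heights of the other children add up to more than $3k$. So at least two of the $R_i$ have height at least $k$. Put $R'=[Z']$. The $R_i$ are disjointly spanned inside $R'$, and $A(R',R)$ occurs. For fixed rectangles, the BK inequality, the induction hypothesis and Lemma 3.7 bound the probability by
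$$p^{-C_0}e^{-\ell^2}e^{-\sum_i\Phi(R_i)}\cdot p^{-C_0}e^{\Phi(R')-\Phi(R)}\le e^4p^{-2C_0}e^{-\ell^2}e^{-\Phi(R)}.$$

In both cases we have chosen at most four subrectangles of $R$, which can be done in at most $p^{-C}$ ways. Since $p^{-C}e^{-\ell^2}\le e^{-\ell^2/2}$ for small $p$, the induction is complete. ∎

### 3.4. Proof of the lower bound

*Proof of the lower bound in Theorem 1.1.* Let $Q$ be a square of side $L$, where
$$\log L\le\tfrac12\Gamma(p)-\tfrac12p^{-24/25}.\tag{3.3}$$
We show that $\mathbb P_p(0\in\langle K\cap Q\rangle)\to0$. On this event, Lemma 3.3 provides a droplet $Z\subset K\cap Q$ with $0\in[Z]$.

First suppose that $[Z]$ is subcritical. There are at most $p^{-C}$ subcritical rectangles containing the origin. One of height at least $k$ is spanned with probability at most $e^{-\ell^2/2}$, by Proposition 3.8. One of height less than $k$ and width at least $k$ is spanned with probability at most $(3kp)^{\lfloor k/3\rfloor}$, by property 1 of Lemma 3.3. If both dimensions are less than $k$, then $K$ meets $[-k,k]^2$, which has probability $O(k^2p)$. The total tends to $0$.

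Now suppose that $[Z]$ is not subcritical. Passing to children, we reach a droplet whose rectangle $R$ is not subcritical, while the rectangles $R_i$ of its children are. The sides of $R$ are at most $p^{-3}$, so there are at most $L^2p^{-C}$ choices for $R$ and the $R_i$. By the BK inequality, Proposition 3.8 and Lemma 3.7, the $R_i$ are disjointly spanned with probability at most
$$p^{-3C_0}e^{-\sum_i\Phi(R_i)}\le p^{-C}\exp\big[-\Gamma(p)+C\eta\ell^2/p\big].$$
Since $\eta\ell^2/p=O(\ell^4p^{-19/20})=o(p^{-24/25})$, the total tends to $0$ by (3.3).

Finally, $T\le n$ implies that $0\in\langle K\cap[-2n,2n]^2\rangle$. Taking $n=\lfloor\exp(\frac12\Gamma(p)-p^{-24/25})\rfloor$ completes the proof. ∎

*Proof of Corollary 1.2.* Let $p_\pm=p^*(1\pm(\log L)^{-1/25})$. Since $-p\Gamma'(p)\sim\Gamma(p)$,
$$\log L-\tfrac12\Gamma(p_\pm)\sim\pm(\log L)^{24/25},$$
while $p_\pm^{-1}=o(\log L)$ and $\log L\le p_\pm^{-2}$. So (2.2) holds at $p_+$ and (3.3) holds at $p_-$. By the two proofs above and translation invariance, the probability that $[1,L]^2$ is internally filled tends to $1$ at $p_+$ and to $0$ at $p_-$. This proves the first statement.

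Now put $\ell=\log(1/p^*)$, $u=\log\log L$ and $\alpha=\log(3e/8)$. The equation for $p^*$ reads
$$12p^*\log L=(\ell+\alpha)^2+6\gamma-\alpha^2.$$
Taking logarithms gives $\ell+\alpha=u+\log(9e/2)-2\log(\ell+\alpha)+O(u^{-2})$. Hence $\ell+\alpha=u+D-2D/u+o(1/u)$. Substituting this back gives the expansion. ∎

**Remark 3.9.** We have not optimized the exponent $24/25$. By analogy with the two-neighbor model [11, 15], the next correction should come from fluctuations around the optimal trajectory. Our estimates lose a power of $p$ every $k$ rows and do not detect these fluctuations.

## References

1. M. Aizenman and J. L. Lebowitz. Metastability effects in bootstrap percolation. *J. Phys. A* **21** (1988), 3801–3813.
2. N. Alon and J. H. Spencer. *The Probabilistic Method*, 4th ed., Chapter 8. Wiley, 2016.
3. B. Bollobás, H. Duminil-Copin, R. Morris and P. Smith. The sharp threshold for the Duarte model. *Ann. Probab.* **45** (2017), 4222–4272.
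4. B. Bollobás, H. Duminil-Copin, R. Morris and P. Smith. Universality for two-dimensional critical cellular automata. *Proc. Lond. Math. Soc.* **126** (2023), 620–703.
5. J. Chalupa, P. L. Leath and G. R. Reich. Bootstrap percolation on a Bethe lattice. *J. Phys. C* **12** (1979), L31–L35.
6. H. Duminil-Copin and A. C. D. van Enter. Sharp metastability threshold for an anisotropic bootstrap percolation model. *Ann. Probab.* **41** (2013), 1218–1242. Erratum, **44** (2016), 1599.
7. H. Duminil-Copin, A. C. D. van Enter and T. Hulshof. Higher order corrections for anisotropic bootstrap percolation. *Probab. Theory Related Fields* **172** (2018), 191–243.
8. H. Duminil-Copin and I. Hartarsky. Sharp metastability transition for two-dimensional bootstrap percolation with symmetric isotropic threshold rules. arXiv:2303.13920.
9. A. C. D. van Enter and T. Hulshof. Finite-size effects for anisotropic bootstrap percolation: logarithmic corrections. *J. Stat. Phys.* **128** (2007), 1383–1389.
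10. J. Gravner and D. Griffeath. First passage times for threshold growth dynamics on $\mathbb Z^2$. *Ann. Probab.* **24** (1996), 1752–1778.
11. J. Gravner and A. E. Holroyd. Slow convergence in bootstrap percolation. *Ann. Appl. Probab.* **18** (2008), 909–928.
12. J. Gravner, A. E. Holroyd and R. Morris. A sharper threshold for bootstrap percolation in two dimensions. *Probab. Theory Related Fields* **153** (2012), 1–23.
13. G. Grimmett. *Percolation*, 2nd ed. Springer, 1999.
14. I. Hartarsky and R. Morris. The second term for two-neighbour bootstrap percolation in two dimensions. *Trans. Amer. Math. Soc.* **372** (2019), 6465–6505.
15. I. Hartarsky and A. Teixeira. Bootstrap percolation is local. arXiv:2404.07903.
16. A. E. Holroyd. Sharp metastability threshold for two-dimensional bootstrap percolation. *Probab. Theory Related Fields* **125** (2003), 195–224.
17. A. E. Holroyd, T. M. Liggett and D. Romik. Integrals, partitions, and cellular automata. *Trans. Amer. Math. Soc.* **356** (2004), 3349–3368.
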